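\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newtheorem{exa}[defi]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{{\rm rk}^{\scriptscriptstyle\exists}}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pow}[1]{^{(#1)}}
\newcommand{\diml}{\dim_\lambda}
\newcommand{\dimH}{\dim_{\rm H}}
\DeclareMathOperator{\efd}{efd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

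\title[Existential rank and fractional dimension]{Existential rank and fractional dimension\\ of diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an imperfect large field of finite imperfection degree, we bound the number of existential quantifiers needed to define a set from below by the digit sum of its dimension. Over $\F_q((t))$ this is the Hausdorff dimension. The bound is sharp. We also answer a question of Daans, Dittmann and Fehm on separably closed fields.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A set $D\subseteq K^n$ over a field $K$ is {\em diophantine} if it is defined by an existential formula of the language of rings with parameters in $K$. Daans, Dittmann and Fehm \cite{DDF} attach two numbers to such a set. The {\em existential rank} $\rk_K(D)$ is the least number of quantifiers in such a formula. The {\em essential fibre dimension} $\efd_K(D)$ is the least $d\geq0$ for which $D=f(V(K))$ for some morphism of $K$-varieties $f\colon V\to\A^n$ with all fibres of dimension at most $d$. The supremum of the ranks of all diophantine sets over $K$ is written $\rk(K)$. A closely related rank was introduced by Pasten \cite{Pasten}.

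Lower bounds are the difficult part of the subject, because they must exclude formulas of every degree. It is shown in \cite{DDF} that over an imperfect large field of characteristic $p$, such as $\F_q((t))$, the set of $n$-tuples of $p$-th powers has rank $n$. These sets have essential fibre dimension zero, and the following was left open.

\begin{ques}[{\cite[Question 5.18]{DDF}}]\label{q:DDF}
Over a separably closed field $K$ of finite imperfection degree $e$, is there a bound depending only on $e$ for the essential fibre dimension of the diophantine subsets of $K$?
\end{ques}

In this paper we give a lower bound that applies to every diophantine set over an imperfect large field of finite imperfection degree. It is easiest to state for local fields. For a real number $\alpha\geq0$ and an integer $b\geq2$, let $\sigma_b(\alpha)\in\Z_{\geq0}\cup\{\infty\}$ be the sum of the digits after the point in the base $b$ expansion of $\alpha$, using the terminating expansion if there is one. We normalize the Hausdorff dimension $\dimH$ so that $\F_q((t))^n$ has dimension $n$.

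\begin{thm}[Theorem \ref{thm:local}]\label{intro:local}
Let $K=\F_q((t))$ have characteristic $p$. Every nonempty diophantine set $D\subseteq K^n$ satisfies
$$
 \rk_K(D)\;\geq\;\sigma_p(\dimH D).
$$
Conversely, every $\alpha\in\Z[\frac1p]$ with $0<\alpha<1$ is the Hausdorff dimension of a diophantine subset of $K$ of rank exactly $\sigma_p(\alpha)$.
\end{thm}

Thus the numbers in $(0,1)$ that occur as dimensions of sets definable with $m$ existential quantifiers are precisely those that are sums of at most $m$ negative powers of $p$. The degrees of the polynomials in the formula play no role.

The proof is algebraic and needs no metric. Over any large field with $1<[K:K\pow p]=b<\infty$ we define a dimension $\diml$ and prove the same statement with $\sigma_b$ in place of $\sigma_p$ (Theorem \ref{thm:digits} and Example \ref{ex:sharp}). Here $K\pow m$ denotes the set of $m$-th powers in $K$. For linear sets the method gives the exact rank.

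\begin{thm}[Theorem \ref{thm:linear}]
Let $K$ be an imperfect large field of finite imperfection degree, and let $V\subseteq K^n$ be a vector space over $K\pow{p^N}$. If $V_k$ is the largest $K\pow{p^k}$-subspace of $V$, then
$$
 \rk_K(V)\;=\;\sum_{k=1}^N\dim_{K\pow{p^k}}(V_k/V_{k-1}).
$$
\end{thm}

Question \ref{q:DDF} has a negative answer for every $e\geq1$, and it stays negative if Boolean combinations are allowed. In particular, no family of existential predicates of bounded essential fibre dimension gives quantifier elimination for these fields when added to the language of rings.

\begin{thm}[Theorem \ref{thm:SCF}]
Let $K$ be separably closed of imperfection degree $1\leq e<\infty$, and let $N\geq1$. There is a diophantine set $H_N\subseteq K$ with $\efd_K(H_N)=N(p^e-1)-1$ which is not a Boolean combination of diophantine sets of rank less than $N(p^e-1)$.
\end{thm}

To pass between the two invariants we use a comparison valid over every field. The equality $\rk_K(D)=\efd_K(D)+1$, for sets of positive rank, is proved in \cite{DDF} for fields finitely generated over a perfect field. The general situation is as follows.

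\begin{thm}[Theorem \ref{thm:compare} and Proposition \ref{prop:pairs}]\label{intro:compare}
Over any field $K$, a diophantine set $D\subseteq K^n$ of positive rank satisfies
$$
 \efd_K(D)+1\;\leq\;\rk_K(D)\;\leq\;\efd_K(D)+n.
$$
If $K$ is imperfect and large, every pair of values permitted by these inequalities occurs.
\end{thm}

Theorem \ref{intro:compare} is a short deduction from the results of \cite{DDF}, and it already settles Question \ref{q:DDF} as posed. We prove it in Section \ref{sect:efd}. The main argument is in Sections \ref{sect:free} and \ref{sect:dim}, and Sections \ref{sect:linear} and \ref{sect:local} contain the applications.

\begin{rem}
The most prominent problem of \cite{DDF} that remains open is the value of $\rk(\Q)$. We do not solve it, and our method does not extend to global fields (Remark \ref{rem:global}). Recent preprints show that $\Z$ is diophantine in $\Q$, see for instance \cite{BB}, and Fehm and Hu \cite{FH} use this to prove that $\rk(\Q)$ is finite. For global function fields see \cite{PV} and \cite[Remark 1.2]{FH}. None of these works is used below.
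\end{rem}

\begin{rem}
The coordinate functions $\lambda$ with respect to a $p$-basis are a standard tool for separably closed fields, see \cite{Delon}. The tower in Lemma \ref{lem:tower} is an explicit form of Kato's relative perfection \cite{Kato}; compare also \cite{BD}. Removing inseparability by repeatedly adjoining such coordinates is a known technique, used for existentially definable sets in large fields by Anscombe \cite{Anscombe}. Images of additive polynomials in $\F_q((t))$ were analysed by van den Dries and Kuhlmann \cite{vdDK}. Our contribution is the count in Proposition \ref{prop:count} and its consequences for the number of quantifiers.
\end{rem}

\section{Essential fibre dimension}\label{sect:efd}

\noindent
This section compares the two invariants over an arbitrary field $K$. A {\em $K$-variety} is a $K$-scheme of finite type. Neither invariant increases under preimages by polynomial maps, as one sees by substitution and by base change, respectively.

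We use the following facts on a finitely generated field extension $F/E$ throughout, see \cite[\S\S25--26]{Matsumura}. If $dy_1,\dots,dy_r$ span $\Omega_{F/E}$, then $F/E(y_1,\dots,y_r)$ is finite and separable. If $F/E$ is separable, a tuple is a separating transcendence basis exactly when its differentials form a basis of $\Omega_{F/E}$. In characteristic $p$, the kernel of $d\colon F\to\Omega_{F/E}$ is the compositum $EF\pow p$.

\begin{thm}\label{thm:compare}
Let $n\geq1$ and let $D\subseteq K^n$ be diophantine. Then $\rk_K(D)\leq\efd_K(D)+n$. If $\rk_K(D)\geq1$, then also $\efd_K(D)+1\leq\rk_K(D)$.
\end{thm}

\begin{proof}
The second inequality is \cite[Proposition 4.9 and Corollary 4.12]{DDF}. For the first, let $\varphi$ be an existential formula defining $D$ and put $d=\efd_K(D)$. Let $K\prec K^*$ and $x\in\varphi(K^*)$. By \cite[Lemma 4.3 and Corollary 6.17]{DDF} there is a finitely generated subextension $F$ of $K^*/K(x)$, of transcendence degree at most $d$, such that every $K$-embedding of $F$ into an elementary extension of $K$ sends $x$ to a solution of $\varphi$. By the criterion \cite[Corollary 2.9]{DDF}, it suffices to show that such an $F$ is generated as a field over $K(x)$ by $d+n$ elements.

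The elementary extension $K^*/K$ is separable, hence so is $F/K$. Therefore
$$
 r:=\dim\Omega_{F/K(x)}\leq\dim\Omega_{F/K}=\trdeg(F/K)\leq d+n.
$$
Choose $y_1,\dots,y_r\in F$ such that $F/K(x,y_1,\dots,y_r)$ is finite and separable. If the $y_i$ are algebraically independent over $K(x)$, then $r\leq d$, and $r+1$ generators suffice by the primitive element theorem.

Otherwise we may assume that $y_r$ is algebraic over $E=K(x,y_1,\dots,y_{r-1})$. Let $E(w)$ be the separable closure of $E$ in $F$. Then $F$ is both separable and purely inseparable over $E(w,y_r)$, so $F=E(w,y_r)$. As $w$ is separable over $E$, the extension $F/E$ is simple, and $r$ generators suffice.
\end{proof}

\begin{cor}\label{cor:line}
Every diophantine set $D\subseteq K$ of positive rank has $\rk_K(D)=\efd_K(D)+1$. If $K$ is neither finite nor algebraically closed, then $\rk(K)=1+\sup_D\efd_K(D)$, where $D$ runs over all diophantine sets over $K$.
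\end{cor}

\begin{proof}
The first claim is the case $n=1$ of the theorem. In the second, $\rk(K)\geq1$ by \cite[Proposition 3.5]{DDF}, so the theorem gives the inequality $\geq$. The reverse inequality holds for perfect $K$ by \cite[Theorem 4.16 and Example 4.18]{DDF}. For imperfect $K$, the supremum defining $\rk(K)$ may be taken over subsets of $K$ \cite[Lemmas 8.19 and 8.20]{DDF}, and the first claim applies.
\end{proof}

A field $K$ is {\em large} if every smooth integral $K$-variety with a $K$-point has a Zariski dense set of $K$-points. Equivalently, $K$ is existentially closed in $K((s))$ \cite[Proposition 1.1]{Pop}. Separably closed fields, pseudo-algebraically closed fields and $\F_q((t))$ are large.

\begin{prop}\label{prop:pairs}
Let $K$ be imperfect and large, and let $n\geq1$, $d\geq0$ and $d+1\leq m\leq d+n$. Then there is a diophantine set $D\subseteq K^n$ with $\efd_K(D)=d$ and $\rk_K(D)=m$.
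\end{prop}

\begin{proof}
Choose $t\in K\setminus K\pow p$ and a power $Q>d$ of $p$. The elements $1,t,\dots,t^d$ are linearly independent over $K\pow Q$, so the map $\iota\colon K^{d+1}\to K$, $u\mapsto\sum_{i=0}^dt^iu_i^Q$, is injective. Put
$$
 S=\iota\big((K\pow p)^{d+1}\big),\qquad D=S\times(K\pow p)^{m-d-1}\times K^{n-m+d}.
$$
Clearly $\rk_K(D)\leq m$. The set $(K\pow p)^m$ is a polynomial preimage of $D$, and it has rank $m$ by \cite[Proposition 5.14]{DDF}. Hence $\rk_K(D)=m$. In the same way $\rk_K(S)=d+1$, so $\efd_K(S)=d$ by Corollary \ref{cor:line}. The other factors of $D$ are images of finite morphisms, and $S$ is a polynomial preimage of $D$. Thus $\efd_K(D)=d$.
\end{proof}

\section{Free extensions}\label{sect:free}

\noindent
From now on $K$ has characteristic $p>0$ and $[K:K\pow p]=b=p^e$ with $1\leq e<\infty$. We fix a $p$-basis $t=(t_1,\dots,t_e)$ of $K$. In this section we also fix an extension $L/K$ such that $t$ is a $p$-basis of $L$. In particular $L/K$ is separable.

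Put $I_k=\{0,\dots,p^k-1\}^e$. For each $n$ let $\beta\colon\A^{nb}\to\A^n$ be the $K$-morphism given on each block of $b$ coordinates by $(y_\nu)_{\nu\in I_1}\mapsto\sum_\nu t^\nu y_\nu^p$. It is bijective on $L$-points, and we write $\lambda\colon L^n\to L^{nb}$ for its inverse. Up to a fixed reordering, the entries of the iterate $\lambda^k(a)$, for $a\in L$, are the unique $a_\nu\in L$ with
\begin{equation}\label{eq:lambda}
 a=\sum_{\nu\in I_k}t^\nu a_\nu^{p^k}.
\end{equation}
Thus $\lambda^k$ is additive and $\lambda^k(c^{p^k}a)=c\lambda^k(a)$.

\begin{rem}\label{rem:ring}
Let $R\subseteq L$ be a $K$-subalgebra. The elements $a\in L$ for which $\lambda^k(a)$ has entries in $R$ form the $K$-subalgebra $R\pow{p^k}[t]$. This is a field if $R$ is a field.
\end{rem}

\begin{defi}
A finite tuple $z$ in $L$ is {\em free} if $\lambda^k(z)$ is algebraically independent over $K$ for every $k\geq0$. A finitely generated subextension $F$ of $L/K$ is {\em free} if it has a free separating transcendence basis.
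\end{defi}

\begin{lem}\label{lem:free}
If $F$ is free, then every separating transcendence basis of $F/K$ is free. If a tuple $(u,w)$ is free, then so is $(\lambda(u),w)$.
\end{lem}

\begin{proof}
Let $z$ and $z'$ be separating transcendence bases of $F/K$, with $z'$ free. Since $F/K(z)$ is separable algebraic, $F=K(z)F\pow{p^k}$. By Remark \ref{rem:ring}, the entries of $\lambda^k(z')$ therefore lie in $F(\lambda^k(z))$, which is algebraic over $K(\lambda^k(z))$. The tuples $\lambda^k(z)$ and $\lambda^k(z')$ have the same length, so $\lambda^k(z)$ is algebraically independent.

For the second claim, $\lambda^k(w)$ is an algebraically independent tuple in $K(\lambda^{k+1}(w))$, and $\lambda^{k+1}(u)$ is algebraically independent over this field.
\end{proof}

The next proposition is the source of all our digit sums. Each variable of $F$ is used up at most once, at some level $j$, and from then on it contributes $b^{k-j}$ independent entries to $\lambda^k(x)$.

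\begin{prop}\label{prop:count}
Let $F$ be free of transcendence degree $c$ over $K$, and let $x\in F^n$. Let $r_0$ be the dimension of the span of $dx_1,\dots,dx_n$ in $\Omega_{F/K}$. There are integers $r_1,r_2,\ldots\geq0$ with $\sum_{j\geq0}r_j\leq c$, and free subextensions $F=G_0\subseteq G_1\subseteq\dots$ of $L/K$, such that for every $k$ the following hold, where
$$
 s_k=\sum_{j=0}^kr_jb^{k-j}.
$$
\begin{enumerate}
\item The entries of $\lambda^k(x)$ lie in $G_k$, and their differentials span a subspace of $\Omega_{G_k/K}$ of dimension $s_k$.
\item $\trdeg(G_k/K)=s_k+c-(r_0+\dots+r_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements hold for $k=0$. Suppose that $G_k$ and $r_0,\dots,r_k$ have been constructed. Choose a subtuple $u$ of $\lambda^k(x)$ of length $s_k$ with linearly independent differentials, and extend it to a separating transcendence basis $(u,w)$ of $G_k/K$. By (2), the length of $w$ is $c-(r_0+\dots+r_k)$. Put
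$$
 G_{k+1}=G_k(\lambda(u)).
$$
By Lemma \ref{lem:free} the tuples $(u,w)$ and $(\lambda(u),w)$ are free. Since $K(u,w)\subseteq K(\lambda(u),w)$, the field $G_{k+1}$ is separable algebraic over $K(\lambda(u),w)$. Hence $G_{k+1}$ is free, with separating transcendence basis $(\lambda(u),w)$, and
\begin{equation}\label{eq:trdeg}
 \trdeg(G_{k+1}/K)=bs_k+c-(r_0+\dots+r_k).
\end{equation}

By the choice of $u$, every entry of $\lambda^k(x)$ has differential zero in $\Omega_{G_k/K(u)}$. It therefore lies in $K(u)G_k\pow p\subseteq G_{k+1}\pow p[t]$. By Remark \ref{rem:ring}, the entries of $\lambda^{k+1}(x)$ lie in $G_{k+1}$.

These entries include the $bs_k$ entries of $\lambda(u)$, whose differentials are independent in $\Omega_{G_{k+1}/K}$. So the differentials of the entries of $\lambda^{k+1}(x)$ span a space of dimension $bs_k+r_{k+1}$ for some $r_{k+1}\geq0$. By (\ref{eq:trdeg}) we have $r_{k+1}\leq c-(r_0+\dots+r_k)$. As $s_{k+1}=bs_k+r_{k+1}$, statements (1) and (2) hold for $k+1$.
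\end{proof}

\section{The dimension of a diophantine set}\label{sect:dim}

\noindent
We now apply Proposition \ref{prop:count} to diophantine sets. For the rest of the paper $K$ is also assumed to be large.

\begin{defi}
For a nonempty set $D\subseteq K^n$, let $d_k(D)$ be the dimension of the Zariski closure of $\lambda^k(D)$ in $\A^{nb^k}$. If the limit exists, we put
$$
 \diml D=\lim_{k\to\infty}b^{-k}d_k(D).
$$
\end{defi}

We have $0\leq\diml D\leq n$, and the dimension of a finite union is the maximum of the dimensions of its members.

\begin{defi}
A {\em chart} is an integral affine $K$-variety $Y$ with $Y(K)\neq\emptyset$ that admits an \'etale morphism to an affine space.
\end{defi}

\begin{lem}\label{lem:charts}
Every $K$-variety $V$ has finitely many locally closed subvarieties $Y_i$ that are charts and satisfy $V(K)=\bigcup_iY_i(K)$.
\end{lem}

\begin{proof}
By noetherian induction we may assume that $V$ is integral and $V(K)$ is dense. Then $V$ is geometrically integral, so its smooth locus is nonempty. Hence some nonempty affine open subvariety is \'etale over an affine space. It has a $K$-point by density, and the induction hypothesis applies to its complement.
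\end{proof}

\begin{lem}\label{lem:tower}
Let $Y$ be a chart. There is a tower of charts $Y=Y_0\leftarrow Y_1\leftarrow\cdots$, whose morphisms are dominant and bijective on $K$-points, with the following properties:
\begin{enumerate}
\item $t$ is a $p$-basis of $L=\bigcup_kK(Y_k)$, and $K(Y)$ is a free subextension of $L/K$.
\item If $a\in\mathcal O(Y)$, then $\lambda^k(a)$ has entries in $\mathcal O(Y_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_0\colon Y\to\A^c$ be \'etale. Given a chart $Y_k$ with an \'etale morphism $z_k\colon Y_k\to\A^{cb^k}$, let $z_{k+1}\colon Y_{k+1}\to\A^{cb^{k+1}}$ be the base change of $z_k$ along $\beta$. The projection $Y_{k+1}\to Y_k$ is surjective, and it is bijective on $K$-points.

Over $K^{1/p}$, the morphism $\beta$ is a linear surjection followed by the coordinatewise $p$-th power map, which is a universal homeomorphism. So $Y_{k+1}$ is homeomorphic to the product of $Y_k$ with an affine space, and is irreducible. Being smooth, it is integral, and hence a chart.

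Each $K(Y_k)/K$ is separable, so $t$ is $p$-independent in $L$. Since $\mathcal O(Y_k)$ is \'etale over $K[z_k]$, it is generated by $K[z_k]$ and $\mathcal O(Y_k)\pow p$. As $z_k=\beta(z_{k+1})$, we obtain
$$
 \mathcal O(Y_k)\subseteq\mathcal O(Y_{k+1})\pow p[t].
$$
This shows that $L=L\pow p[t]$, and it gives (2). Finally, $\lambda^k(z_0)=z_k$ is algebraically independent, so $z_0$ is a free separating transcendence basis of $K(Y)/K$.
\end{proof}

\begin{prop}\label{prop:chart}
Let $Y\subseteq\A^{n+m}$ be a locally closed subvariety that is a chart, and let $D\subseteq K^n$ be the projection of $Y(K)$. There are integers $r_0,r_1,\ldots\geq0$ with
$$
 \sum_{j\geq1}r_j\leq m\qquad\text{and}\qquad\diml D=\sum_{j\geq0}r_jb^{-j},
$$
such that for every $k$, with $s_k=\sum_{j\leq k}r_jb^{k-j}$, the following hold:
\begin{enumerate}
\item $s_k\leq d_k(D)\leq s_k+\dim Y$.
\item There are a chart $Z$ and a morphism $g\colon Z\to\A^{nb^k}$ with $g(Z(K))\subseteq\lambda^k(D)$, such that the composite of $g$ with some coordinate projection to $\A^{s_k}$ is smooth.
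\end{enumerate}
\end{prop}

\begin{proof}
Let $(x,y)$ be the coordinate functions on $Y$. Take $Y_k$ and $L$ as in Lemma \ref{lem:tower}, and apply Proposition \ref{prop:count} to $F=K(Y)$ and $x$. The differentials of $x$ and $y$ span $\Omega_{F/K}$, so $\dim Y\leq r_0+m$. Hence $\sum_{j\geq1}r_j\leq m$.

The tuple $\lambda^k(x)$ defines a morphism $f_k\colon Y_k\to\A^{nb^k}$ with $\beta^k\circ f_k=x$. Since $Y_k(K)\to Y(K)$ is bijective, $f_k(Y_k(K))=\lambda^k(D)$. Since $K$ is large, $Y_k(K)$ is dense in $Y_k$. Therefore
$$
 d_k(D)=\trdeg(K(\lambda^k(x))/K).
$$
By Proposition \ref{prop:count}, the field $G_k$ contains $\lambda^k(x)$ and has a separating transcendence basis $(u,w)$, where $u$ is a subtuple of $\lambda^k(x)$ of length $s_k$ and $w$ has length at most $\dim Y$. This proves (1). Dividing by $b^k$ gives the formula for $\diml D$.

For (2), choose a finitely generated $K$-algebra $R$ with fraction field $G_k$ that contains $\mathcal O(Y)$, $\lambda^k(x)$ and $w$. After localizing, $R$ is \'etale over $K[u,w]$. Let $Z=\Spec R$ and let $g$ be given by $\lambda^k(x)$. The morphism $Z\to\A^{s_k}$ given by $u$ is smooth. For large $l$ we have $R\subseteq K(Y_l)$, which gives a rational map from $Y_l$ to $Z$. Since $Y_l(K)$ is dense, $Z(K)\neq\emptyset$. Finally, every $K$-homomorphism $\rho\colon R\to K$ satisfies $\beta^k(\rho(\lambda^k(x)))=\rho(x)\in D$, so $g(Z(K))\subseteq\lambda^k(D)$.
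\end{proof}

We call a set $D$ as in Proposition \ref{prop:chart} an {\em $m$-piece}. A quantifier-free formula in $n+m$ variables defines the set of $K$-points of a finite union of locally closed subvarieties of $\A^{n+m}$. By Lemma \ref{lem:charts}, every diophantine set of rank at most $m$ is therefore a finite union of $m$-pieces.

\begin{thm}\label{thm:digits}
For every nonempty diophantine set $D\subseteq K^n$, the dimension $\diml D$ exists and lies in $\Z[\frac1p]$, and
$$
 \rk_K(D)\geq\sigma_b(\diml D).
$$
\end{thm}

\begin{proof}
Let $m=\rk_K(D)$ and write $D$ as a finite union of $m$-pieces. By Proposition \ref{prop:chart}, $\diml D$ exists and is an integer plus a sum of at most $m$ terms $b^{-j}$ with $j\geq1$. Replacing $b$ equal terms $b^{-j}$ by one term $b^{1-j}$ lowers the number of terms. Doing so as long as possible produces the base $b$ expansion, so $\sigma_b(\diml D)\leq m$.
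\end{proof}

\begin{exa}\label{ex:sharp}
Let $\alpha\in\Z[\frac1p]$ with $0<\alpha<1$, and put $m=\sigma_b(\alpha)$. Write $\alpha=\sum_{i=1}^mb^{-k_i}$ with $1\leq k_1\leq\dots\leq k_m$. We can choose $\nu_i\in I_{k_i}$ successively so that the classes $\nu_i+p^{k_i}\Z^e$ are pairwise disjoint: at step $i$, the earlier classes form a union of classes modulo $p^{k_i}$ of total density less than $1$. Put
$$
 D_\alpha=t^{\nu_1}K\pow{p^{k_1}}+\dots+t^{\nu_m}K\pow{p^{k_m}}.
$$
For $k\geq k_m$, an element $a$ lies in $D_\alpha$ exactly when the coefficients $a_\nu$ in (\ref{eq:lambda}) vanish for all $\nu$ outside these classes. So $\lambda^k(D_\alpha)$ is a linear space of dimension $\alpha b^k$, and $\diml D_\alpha=\alpha$. The evident definition of $D_\alpha$ has $m$ quantifiers. By Theorem \ref{thm:digits} and Corollary \ref{cor:line},
$$
 \rk_K(D_\alpha)=m\qquad\text{and}\qquad\efd_K(D_\alpha)=m-1.
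$$
\end{exa}

\begin{exa}\label{ex:H}
For $N\geq1$ let $H_N$ be the set of $a\in K$ whose coefficient $a_0$ in (\ref{eq:lambda}), with $k=N$, is zero. Then
$$
 H_N=\sum_{j=0}^{N-1}\;\sum_{0\neq\nu\in I_1}t^{p^j\nu}K\pow{p^{j+1}}
$$
is of the form $D_\alpha$ with $\alpha=1-b^{-N}$. Hence $\rk_K(H_N)=N(b-1)$. For $e=1$, this is the set of $a$ for which $a\,dt/t$ is killed by the $N$-th power of the Cartier operator.
\end{exa}

\begin{rem}\label{rem:global}
Largeness cannot be omitted. Over $K=\F_p(t)$, the set $K\pow p\times\dots\times K\pow{p^n}$ has dimension $p^{-1}+\dots+p^{-n}$, with digit sum $n$. Its essential fibre dimension is zero, so its rank is at most $1$ by \cite[Theorem 5.10 and Corollary 4.21]{DDF}.
\end{rem}

\section{Linear sets}\label{sect:linear}

\noindent
Passing from the sequence $(r_j)$ to a digit sum loses information through carrying. For linear sets we can bound each $s_k$ separately, and this determines the rank.

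Let $V\subseteq K^n$ be a $K\pow{p^N}$-subspace. Let $V_k$ be the largest $K\pow{p^k}$-subspace contained in $V$, and let $v_k$ be its dimension over $K\pow{p^k}$. Then $V_0\subseteq V_1\subseteq\dots\subseteq V_N=V$. We put
$$
 \mu(V)=\sum_{k\geq1}\dim_{K\pow{p^k}}(V_k/V_{k-1})=\sum_{k\geq1}(v_k-bv_{k-1}).
$$
Note that $\lambda^k$ identifies $K\pow{p^k}$-subspaces of $K^n$ with $K$-subspaces of $K^{nb^k}$ of the same dimension. In particular $d_k(V)=v_k=b^k\diml V$ for $k\geq N$.

\begin{lem}\label{lem:tangent}
Let $W\subseteq K^{n'}$ be a $K\pow{p^l}$-subspace. Let $Z$ be a chart and $g\colon Z\to\A^{n'}$ a morphism with $g(Z(K))\subseteq W$. Then for every $P\in Z(K)$, the image of the tangent map $dg_P$ is contained in $W$.
\end{lem}

\begin{proof}
Write $\lambda^l(W)=U(K)$ for a linear subspace $U$ defined over $K$. Let $L=\bigcup_jK((s^{1/p^j}))$. Since $[K:K\pow p]$ is finite, $t$ is a $p$-basis of $L$. Since $K$ is large, it is existentially closed in $L$. There is no $K$-point $(P',y)$ of $Z\times\A^{n'b^l}$ with $g(P')=\beta^l(y)$ and $y\notin U$, so there is no such $L$-point either. Thus $\lambda^l(g(Z(L)))\subseteq U(L)$.

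Let $\tau$ be a tangent vector at $P$. By smoothness there is $P'\in Z(K[[s]])$ with $P'\equiv P+s\tau$ modulo $s^2$. Write $(g(P')-g(P))/s=\sum_{i\geq0}y_is^i$ with $y_i\in K^{n'}$, so that $y_0=dg_P(\tau)$. Then
$$
 \sum_{i\geq0}\lambda^l(y_i)s^{i/p^l}=s^{-1/p^l}\big(\lambda^l(g(P'))-\lambda^l(g(P))\big)\in U(L).
$$
As $U$ is defined over $K$, every coefficient on the left lies in $U(K)$. In particular $y_0\in W$.
\end{proof}

\begin{thm}\label{thm:linear}
We have $\rk_K(V)=\mu(V)$.
\end{thm}

\begin{proof}
Lifting bases of the quotients $V_k/V_{k-1}$, we can write $V=V_0+\sum_{i=1}^{\mu(V)}K\pow{p^{k_i}}a_i$ with $a_i\in K^n$. Since $V_0$ is defined by linear equations, $\rk_K(V)\leq\mu(V)$.

Conversely, let $m=\rk_K(V)$. Some $m$-piece $D\subseteq V$ has $\diml D=\diml V$. Let $r_k$ and $s_k$ be the numbers attached to $D$ by Proposition \ref{prop:chart}.

We claim that $s_k\leq v_k$ for all $k$. For $k\geq N$ this follows from $s_k\leq d_k(D)\leq d_k(V)$. For $k<N$, take $g\colon Z\to\A^{nb^k}$ as in Proposition \ref{prop:chart}(2) and a point $P\in Z(K)$. The image $T$ of $dg_P$ is a $K$-subspace of dimension at least $s_k$. By Lemma \ref{lem:tangent} it is contained in the $K\pow{p^{N-k}}$-space $\lambda^k(V)$. So $\beta^k(T)$ is a $K\pow{p^k}$-subspace of $V$, which proves the claim.

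For large $M$ we have $s_M=b^M\diml D=v_M$. Therefore
$$
 m\;\geq\;\sum_{k=1}^Mr_k\;=\;s_M-(b-1)\sum_{k=1}^{M-1}s_k-bs_0\;\geq\;v_M-(b-1)\sum_{k=1}^{M-1}v_k-bv_0\;=\;\mu(V).\qedhere
$$
\end{proof}

The case $V=(K\pow p)^n$ recovers \cite[Proposition 5.14]{DDF} for fields of finite imperfection degree.

\section{Local fields and separably closed fields}\label{sect:local}

\noindent
It remains to specialize to the two classes of fields from the introduction. On $\F_q((t))$ we use the $p$-basis $t$, the absolute value with $|t|=q^{-1}$, and the maximum norm on tuples.

\begin{thm}\label{thm:local}
Let $K=\F_q((t))$. Every nonempty diophantine set $D\subseteq K^n$ has $\dimH D=\diml D$. Consequently $\rk_K(D)\geq\sigma_p(\dimH D)$, and for every $\alpha\in\Z[\frac1p]\cap(0,1)$ equality holds for some $D\subseteq K$ with $\dimH D=\alpha$.
\end{thm}

\begin{proof}
The nonzero summands in (\ref{eq:lambda}) have distinct absolute values. Hence
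$$
 q^{-p^k}\|\lambda^k(x)\|^{p^k}\leq\|x\|\leq\|\lambda^k(x)\|^{p^k}\qquad\text{for all }x\in K^n.
$$
Since $\lambda^k$ is additive, it follows that $\dimH D=p^{-k}\dimH\lambda^k(D)$.

We may assume that $D$ is an $m$-piece. By Lemma \ref{lem:charts} and the inverse function theorem, the $K$-points of the Zariski closure of $\lambda^k(D)$ form a finite union of $K$-analytic manifolds of dimension at most $d_k(D)$. Thus $\dimH\lambda^k(D)\leq d_k(D)$. Smooth morphisms are open on $K$-points, so by Proposition \ref{prop:chart}(2) some coordinate projection of $\lambda^k(D)$ contains a nonempty open subset of $K^{s_k}$. Thus $\dimH\lambda^k(D)\geq s_k$. Altogether
$$
 p^{-k}s_k\leq\dimH D\leq p^{-k}d_k(D),
$$
and both bounds tend to $\diml D$. The remaining claims are Theorem \ref{thm:digits} and Example \ref{ex:sharp}.
\end{proof}

Bounded digit sums leave a gap below dimension $1$. The following precise form of this holds for every $K$ as in Section \ref{sect:dim}.

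\begin{lem}\label{lem:gap}
Let $N\geq1$ and let $D\subseteq K$ be an $m$-piece with $m<N(b-1)$. Then one of the following holds:
\begin{enumerate}
\item $\diml D<1-b^{-N}$.
\item For some $k<N$ there are a chart $Z$ and a smooth morphism $g\colon Z\to\A^{b^k}$ with $g(Z(K))\subseteq\lambda^k(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every number in $[1-b^{-N},1)$ has digit sum at least $N(b-1)$. So if (1) fails, then $\diml D=1$ by Theorem \ref{thm:digits}. In the notation of Proposition \ref{prop:chart}, let $k$ be maximal with $r_k>0$. Then $s_k=b^k$, and part (2) of that proposition provides $g$.

It remains to show that $k<N$. If $k\geq1$, then $r_0=0$. Removing one term $b^{-k}$ from $\sum_jr_jb^{-j}=1$ expresses $1-b^{-k}$ as a sum of fewer than $m$ negative powers of $b$. Hence $k(b-1)=\sigma_b(1-b^{-k})<N(b-1)$.
\end{proof}

\begin{cor}
A nonempty diophantine subset of $\F_q((t))$ of rank less than $N(p-1)$ either has an interior point or has Hausdorff dimension less than $1-p^{-N}$.
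\end{cor}

\begin{proof}
Apply Lemma \ref{lem:gap} to each piece. In case (2) the piece has an interior point, because $\lambda^k$ is a homeomorphism.
\end{proof}

\begin{thm}\label{thm:SCF}
Let $K$ be separably closed and $N\geq1$. The set $H_N$ has rank $N(b-1)$ and essential fibre dimension $N(b-1)-1$. It is not a Boolean combination of diophantine subsets of $K$ of rank less than $N(b-1)$.
\end{thm}

\begin{proof}
The first sentence follows from Example \ref{ex:H} and Corollary \ref{cor:line}. For the second, let $D_1,\dots,D_r\subseteq K$ be $m$-pieces with $m<N(b-1)$. It suffices to find $a\in H_N$ and $a'\in K\setminus H_N$ that belong to exactly the same $D_i$.

Fix a large $l\geq N$. The set $\Lambda=\lambda^l(H_N)$ is a proper linear subspace of $K^{b^l}$, of dimension $(1-b^{-N})b^l$. For each $i$ we define a Zariski closed set $C_i\subseteq K^{b^l}$ with $\Lambda\not\subseteq C_i$, such that either all or none of the points outside $C_i$ lie in $\lambda^l(D_i)$.

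If $D_i$ is in case (1) of Lemma \ref{lem:gap}, let $C_i$ be the Zariski closure of $\lambda^l(D_i)$. As $l$ is large, $\dim C_i<\dim\Lambda$.

Suppose that $D_i$ is in case (2), with $g\colon Z\to\A^{b^k}$ and $k<N$. The image of $g$ is a nonempty open subvariety $U$. A nonempty smooth variety over a separably closed field has a rational point, so $U(K)=g(Z(K))\subseteq\lambda^k(D_i)$. Put
$$
 C_i=\{y\in K^{b^l}:\beta^{l-k}(y)\notin U(K)\}.
$$
All points outside $C_i$ lie in $\lambda^l(D_i)$. Up to the order of the coordinates, $\beta^{l-k}(\Lambda)=\lambda^k(H_N)=H_{N-k}\times K^{b^k-1}$. This set is Zariski dense, since $H_{N-k}$ is infinite. So it meets $U(K)$, and $\Lambda\not\subseteq C_i$.

Both $\Lambda$ and $K^{b^l}$ are irreducible in the Zariski topology. We can therefore choose $y\in\Lambda$ and $y'\in K^{b^l}\setminus\Lambda$ outside all $C_i$. Then $a=\beta^l(y)$ and $a'=\beta^l(y')$ are as required.
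\end{proof}

Our arguments give no information on formulas with alternating quantifiers, and we close with two questions about these. The second has a positive answer if the theory of $\F_q((t))$ with parameters is model complete, by Theorem \ref{thm:local}.

\begin{ques}
Let $K$ be separably closed. Does the number of quantifiers in an arbitrary first-order definition of $H_N$ in the language of rings necessarily tend to infinity with $N$?
\end{ques}

\begin{ques}
Does every nonempty first-order definable subset of $\F_q((t))^n$ have Hausdorff dimension in $\Z[\frac1p]$?
\end{ques}

\end{document}
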